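\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Stokes groupoids in cusp coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct proof of the theorem of Gualtieri, Li and Pym that constructs the fundamental groupoid of a curve with a divisor and identifies it with an open set in a projective line bundle. In the coordinates that uniformization provides at a cusp, the embedding is the identity map. The extension of solutions over poles and the resummation of formal solutions then follow from one nonsingular linear equation.
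\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic connection on a complex curve $X$ is determined by its parallel transport, which is a single-valued holomorphic object on the surface $\Pi_1(X)$ of homotopy classes of paths. If the connection has poles bounded by an effective divisor $D$, then transport is available only along paths in $U=X\setminus D$, and it no longer determines the connection at the poles.

Gualtieri, Li and Pym~\cite{GLP} repaired this by enlarging $\Pi_1(U)$. Their main result constructs and describes the source-simply connected Lie groupoid $\Pi_1(X,D)$ integrating $\cT_X(-D)$. It is an open subset of a $\PP^1$-bundle over $X$, namely the union of the horizontal leaves that meet a distinguished section. They also present it by gluing, show that it is Hausdorff with one exception, and prove that parallel transport extends to it holomorphically. It follows that divergent formal solutions yield convergent series in two variables.

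Their proof obtains the groupoid from Debord's integrability theorem~\cite{Debord}, or from iterated blowups, followed by passage to the source-simply connected cover~\cite{MM}. The gluing and the Hausdorff property rest on the theory of orbit covers in~\cite{GL}. For the embedding, they extend the uniformizing connection by a Schwarzian computation, raise its pole orders by elementary modifications, integrate it to a groupoid action, and study the action of the isotropy groups. Later work on these groupoids, such as~\cite{Bischoff}, also takes their existence from general integration theorems. We know of no other proof of the embedding.

The purpose of this paper is to prove the same results without those steps. A path near a pole of order $k$ is determined up to homotopy by its initial point $z$ and the number
\[
u=z^{1-k}\int d\log z .
\]
We construct the groupoid by allowing $z=0$ in the coordinates $(z,u)$. At a cusp of $U$, we may take $\log z$ to be the uniformizing parameter. Then $u$ is an affine function of the other endpoint of the lifted path, so it is also a fibre coordinate on the projective bundle. The groupoid and the bundle are therefore extended over the pole by the same chart. The proof needs only the uniformization theorem, elementary complex analysis and the existence theorem for linear differential equations. It treats all curves together, whereas the embedding in~\cite{GLP} is written out for hyperbolic $U$.

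Several ingredients are borrowed. The local formulas~\eqref{eq:law} are those of the Stokes groupoids, found in~\cite{GLP} by blowing up, and Section~\ref{sec:solutions} is a coordinate version of the integration along source fibres used there. The idea of placing exponential charts on a disjoint union of groupoids over strata appears in the work of Nistor~\cite{Nistor}. The description of a projective structure by a foliated $\PP^1$-bundle with a section is classical (see~\cite{LM}), as are cusp coordinates, and such bundles are completed over cusps by logarithmic local models in~\cite{CDFG}. What we add is the direct verification of the atlas and the observation that it matches the coordinates on the bundle, for every pole order.

\vspace{1em}
\noindent{\it Organization of the paper:}
\vspace{1ex}

Section~\ref{sec:construction} constructs the groupoid. Section~\ref{sec:embedding} proves the embedding (Theorem~\ref{thm:embedding}) and deduces the gluing and Hausdorff statements. Section~\ref{sec:solutions} treats connections and resummation, and can be read directly after Section~\ref{sec:construction}.

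\section{Construction of the groupoid}\label{sec:construction}

\subsection{Conventions}

Let $X$ be a connected Riemann surface, possibly noncompact, and let $D$ be an effective divisor, possibly with infinite discrete support. Put $U=X\setminus D$ and $\cA=\cT_X(-D)$. A \emph{coordinate disc} at $p\in D$ is a biholomorphism $z$ from a neighbourhood of $p$, containing no other point of $D$, onto the unit disc, with $z(p)=0$. We always write $k$ for the multiplicity of $p$, so that $z^k\partial_z$ is a local frame of $\cA$. The fibre of this line bundle at $p$ is denoted by $\cA_p$.

As in~\cite{GLP}, the arrows of a holomorphic Lie groupoid form a complex manifold that need not be Hausdorff. The source and target maps are $s$ and $t$. The Lie algebroid is the restriction of $\ker ds$ to the identities, with anchor $dt$. Anchors preserve brackets, so a groupoid integrates $\cA$ as soon as its anchor is an isomorphism onto the subsheaf $\cA\subset\cT_X$. A source-simply connected integration, meaning one with connected and simply connected source fibres, is unique up to canonical isomorphism if it exists~\cite[Proposition 6.8]{MM}. This fact serves only to justify the notation $\Pi_1(X,D)$.

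Let $\pi:\Omega\to U$ be the universal cover, with deck group $\Gamma$. The ordinary fundamental groupoid is
\begin{equation}\label{eq:pi1}
\Pi_1(U)=(\Omega\times\Omega)/\Gamma ,
\end{equation}
where $[\tau,\eta]$ is the projection of a path from $\eta$ to $\tau$. Its source fibres are copies of $\Omega$, and $(s,t)$ is a local biholomorphism to $U\times U$, so it integrates $\cT_U$.

\subsection{Charts at the poles}

Regard each line $\cA_p$ as an additive group, and form the abstract groupoid
\[
G=\Pi_1(U)\sqcup\coprod_{p\in D}\cA_p
\]
over $X$. We have to give it a complex structure. For $(z,u)\in\CC^2$, write
\[
w=uz^{k-1},\qquad s=z,\qquad t=ze^{w},
\]
and let $S_k=\{(z,u): |s|<1,\ |t|<1\}$. A coordinate disc at $p$ defines a map $j:S_k\to G$ by
\[
j(z,u)=
\begin{cases}
\text{the class of the spiral }\lambda\mapsto ze^{\lambda w},\ 0\le\lambda\le1, & z\neq0,\\[2pt]
u\,(z^k\partial_z)|_p\in\cA_p, & z=0.
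\end{cases}
\]
The spiral stays in the punctured disc because its modulus is monotone.

The arrow $j(z,u)$ has source $s$ and target $t$, and $j(z,0)$ is an identity. Moreover, $j$ carries the operations
\begin{equation}\label{eq:law}
(t,u')\cdot(z,u)=\bigl(z,\ u+e^{(k-1)w}u'\bigr),\qquad
(z,u)^{-1}=\bigl(t,\ -e^{-(k-1)w}u\bigr)
\end{equation}
to the product and inverse of $G$. For $z\ne0$ this holds because a path in the punctured disc is determined up to homotopy by its initial point and the additive quantity $w=\int dz/z$. For $z=0$ it holds because $(k-1)w=0$. With these operations, $S_k$ is the Stokes groupoid $\mathsf{Sto}_k$ of~\cite{GLP} restricted to the unit disc.

\begin{lemma}\label{lem:atlas}
The complex structure of $\Pi_1(U)$ extends to one on $G$ for which all the maps $j$, for all coordinate discs, are local biholomorphisms.
\end{lemma}

\begin{proof}
For $a\in\CC$, the map $j$ is injective on the part of $S_k$ where $|u-a|<1$. Indeed, it is injective on $z=0$, and it preserves the source. If $j(z,u)=j(z,u')$ with $z\ne0$, then equality of targets gives $(u-u')z^{k-1}\in2\pi i\ZZ$. This number has modulus less than $2$, so $u=u'$.

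Take these restrictions of $j$, together with the charts of $\Pi_1(U)$, as an atlas. We must check that whenever two charts take the same value, they differ nearby by a holomorphic change of variables. At points of $\Pi_1(U)$ this is clear: for $z\neq0$ we have $\partial t/\partial u=z^ke^w\ne0$, so $j$ is a local biholomorphism into $\Pi_1(U)$ there.

At a point $j(0,u_0)\in\cA_p$, let the second chart come from the coordinate $\tilde z=ze^{h(z)}$, where $h$ may be zero. For $(z,u)$ near $(0,u_0)$ the spiral stays near $p$, and the integral of $d\tilde z/\tilde z$ along it is $\tilde w=w+h(t)-h(z)$. Since $t-z=z(e^w-1)$ is divisible by $z^k$, we have $h(t)-h(z)=z^kr(z,u)$ with $r$ holomorphic. Hence, for $z\ne0$, the change of variables is
\[
\tilde u=\tilde w\,\tilde z^{\,1-k}=e^{-(k-1)h(z)}\bigl(u+z\,r(z,u)\bigr).
\]
This expression is holomorphic across $z=0$. It is also the correct change of variables there, because $\tilde z^k\partial_{\tilde z}=e^{(k-1)h(0)}z^k\partial_z$ in $\cA_p$.
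\end{proof}

\begin{theorem}\label{thm:existence}
For every pair $(X,D)$, the groupoid $G$ is a source-simply connected holomorphic Lie groupoid integrating $\cT_X(-D)$. Thus $G=\Pi_1(X,D)$.
\end{theorem}

\begin{proof}
Over $U$ there is nothing to prove. A composable pair outside $\Pi_1(U)$ has both arrows in the same line $\cA_p$, and near that line the structure maps are given by the holomorphic formulas above. The source $s=z$ is a submersion, and by inversion so is the target. Along the identities $u=0$, the kernel of $ds$ is spanned by $\partial_u$, and $dt(\partial_u)=z^k\partial_z$. Hence the Lie algebroid is $\cA$. Each source fibre is a copy of $\Omega$ or of $\CC$.
\end{proof}

\section{The groupoid inside the projective bundle}\label{sec:embedding}

By the uniformization theorem, we may take $\Omega$ to be $\PP^1$, $\CC$ or a half-plane, with coordinate $\tau$. The group $\Gamma$ then acts by M\"obius transformations. We are free to change $\tau$ by a M\"obius transformation, and we do so separately at each puncture.

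\subsection{Coordinates at a puncture}

The following fact is classical. We include a proof that covers all cases.

\begin{lemma}\label{lem:cusp}
Given $p\in D$, we can choose $\tau$ and a coordinate disc $z$ at $p$ so that one of the following holds.
\begin{enumerate}
\item $\Omega=\{\operatorname{Re}\tau<c\}$ with $0\le c\le\infty$, the translation by $2\pi i$ belongs to $\Gamma$, and $z(\pi(\tau))=e^\tau$ for $\operatorname{Re}\tau<0$.
\item $X=\PP^1$, $U=\Omega=\CC$, $p=\infty$ and $z=-1/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U$ is not compact, $\Omega$ is $\CC$ or a half-plane. Let $V^*\subset U$ be a punctured disc around $p$, let $\gamma\in\Gamma$ correspond to a generator of $\pi_1(V^*)$, and put $W=\Omega/\langle\gamma\rangle$. Either $\gamma=1$ or $\gamma$ has no fixed point in $\Omega$, so up to a change of $\tau$ there are three possibilities:
\begin{itemize}
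\item $\gamma=1$ and $W=\Omega$;
\item $\gamma(\tau)=\tau\pm2\pi i$ on $\Omega=\{\operatorname{Re}\tau<c\}$, and $\zeta=e^\tau$ identifies $W$ with $\{0<|\zeta|<e^c\}$;
\item $\gamma$ is a dilation of a half-plane, and $W$ is an annulus $\{1<|\zeta|<R\}$ with $R<\infty$.
\end{itemize}
In each case $W$ is a domain in $\PP^1$. The inclusion $V^*\to U$ lifts to a holomorphic map $h:V^*\to W$, which is necessarily injective. An injective function has no essential singularity, so $h$ extends over $p$ as a local biholomorphism to $\PP^1$. We have $h(p)\notin W$, since otherwise its image in $U$ would be $p$. Thus $h(p)$ is an isolated point of $\PP^1\setminus W$, and so $W$ is neither an annulus of the third kind nor a half-plane.

If $\gamma$ is a translation, then $h(p)=0$, after replacing $\tau$ by $-\tau$ if $W=\CC^*$ and $h(p)=\infty$. Adding a real constant to $\tau$ rescales $h$, so we may assume that $z=h$ restricts to a coordinate disc. This is case~1.

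Otherwise $W=\Omega=\CC$, and $\pi$ is injective on the punctured neighbourhood $h(V^*)$ of $\infty$. As $\Gamma$ consists of translations, it is trivial. Then $U\cup\{p\}\cong\PP^1$ is compact and open in $X$, and hence equals $X$. This is case~2.
\end{proof}

Let $m\in\{1,2\}$ be the number of the case that occurs at $p$. Over the punctured disc we use $\tau=\log z$ if $m=1$ and $\tau=-1/z$ if $m=2$. In both cases
\[
d\tau=z^{-m}dz .
\]

\subsection{The uniformizing projective bundle}

The bundle $P=P(X,D)$ of~\cite[\S4.2]{GLP} consists of the lines in the bundle of first jets along $\cA$ of $\omega_X^{-1/2}$. Concretely, near a point of multiplicity $k\ge0$, the jet of $f\,dz^{-1/2}$ is the pair $(f,z^kf')$, and the fibres of $P$ have homogeneous coordinates $(f:z^kf')$. The distinguished section is $\sigma=(0:1)$.

Over $U$, the horizontal sections of $P$ are spanned by the jets of solutions of the uniformizing equation, that is, of the sections $(a\tau+b)\,d\tau^{-1/2}$. Up to scale, a nonzero solution is determined by its zero $\eta\in\PP^1$, where $\eta=\infty$ if $a=0$. This labelling is compatible with M\"obius transformations $\gamma$, because $(\gamma\tau-\gamma\eta)^2=\gamma'(\tau)\gamma'(\eta)(\tau-\eta)^2$. Each jet belongs to exactly one solution, so
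\begin{equation}\label{eq:bundle}
P|_U=(\Omega\times\PP^1)/\Gamma .
\end{equation}
Here $[\tau,\eta]$ lies over $\pi(\tau)$, the horizontal leaves are the images of the sets $\Omega\times\{\eta\}$, and $\sigma$ is the diagonal $\eta=\tau$.

Over the punctured disc of Lemma~\ref{lem:cusp}, define
\[
v=z^{m-k}(\eta-\tau)\in\PP^1 .
\]
This is single-valued, since a change of branch of $\log z$ translates $\tau$ and $\eta$ by the same amount.

\begin{lemma}\label{lem:fibre}
The pair $(z,v)$ extends to a trivialization of $P$ over the whole disc. In this trivialization $\sigma=\{v=0\}$, and the horizontal lift of $z^k\partial_z$ is
\[
\xi=z^k\partial_z-\bigl(1+(k-m)\,vz^{k-1}\bigr)\partial_v .
\]
\end{lemma}

\begin{proof}
We have $(\tau-\eta)\,d\tau^{-1/2}=f\,dz^{-1/2}$ with $f=(\tau-\eta)z^{m/2}$. Differentiating with $\eta$ fixed and substituting $\tau-\eta=-vz^{k-m}$ gives
\[
(f,\ z^kf')=z^{k-m/2}\bigl(-v,\ 1-\tfrac m2\,vz^{k-1}\bigr).
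\]
So $(f:z^kf')$ is obtained from $v$ by a M\"obius transformation whose coefficients are holomorphic on the whole disc and whose determinant is $-1$. It takes $v=0$ to $\sigma$. Finally, $\xi$ lifts $z^k\partial_z$ and annihilates $\eta=\tau+vz^{k-m}$.
\end{proof}

Since $\xi$ is holomorphic, the connection on $P|_U$ extends to an $\cA$-connection on $P$. Such an extension is unique by continuity, so it is the one used in~\cite{GLP}. Over the disc, the leaves of its horizontal foliation are the orbits of $\xi$. In particular, the fibre over $p$ is a union of leaves.

\subsection{The embedding}

Comparing~\eqref{eq:pi1} with~\eqref{eq:bundle}, we see that the inclusion $\Omega\subset\PP^1$ gives an open embedding $\iota:\Pi_1(U)\to P|_U$. It sends an arrow $g$ to the transport of $\sigma(s(g))$ along $g$, and so agrees over $U$ with the map of~\cite{GLP}.

\begin{theorem}\label{thm:embedding}
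Suppose that $(X,D)$ is not the projective line with a divisor of degree one. Then $\iota$ extends uniquely to a holomorphic open embedding
\[
\iota:\Pi_1(X,D)\longrightarrow P(X,D),
\]
whose image is the union of the horizontal leaves that meet $\sigma$. It takes the source fibre over $x\in X$ onto the leaf through $\sigma(x)$, the target map to the bundle projection, and the identity section to $\sigma$.
\end{theorem}

\begin{proof}
Fix $p\in D$ and the coordinate of Lemma~\ref{lem:cusp}. The hypothesis says that $k\ge m$. Parametrize a neighbourhood of $\cA_p$ by the reversed arrows $j(z,u)^{-1}$. For $z\neq0$, such an arrow is $[\tau,\eta]$, where $\tau$ lies over $z$ and $\eta-\tau$ is the integral of $z^{-m}dz$ along the spiral. This integral is $w$ if $m=1$, and $(1-e^{-w})/z$ if $m=2$. Therefore $\iota$ is the map $(z,u)\mapsto(z,v)$ with
\begin{equation}\label{eq:iota}
v=u\quad(m=1),\qquad\qquad v=u\,\frac{1-e^{-w}}{w}\quad(m=2).
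\end{equation}
Both expressions are holomorphic on $S_k$. Both reduce to $v=u$ on $z=0$, because $k\geq 2$ in the second case. Thus $\iota$ extends as a local biholomorphism that takes $\cA_p$ bijectively onto the affine line $\{z=0,\ v\ne\infty\}$. It is injective over $U$ and over each point of $D$, so it is an open embedding. The extension is unique because $\Pi_1(U)$ is dense.

The assertions about the target and the identities are visible in~\eqref{eq:bundle} and~\eqref{eq:iota}. The source fibre over $\pi(\eta)\in U$ is the image of $\Omega\times\{\eta\}$, which is the leaf through $\sigma(\pi(\eta))$. On the fibre over $p$ we have $\xi=-\partial_v$, again because $k\ge m$. So the leaf through $\sigma(p)$ is $\{v\neq\infty\}=\iota(\cA_p)$. Taking the union of all the source fibres gives the stated image.
\end{proof}

\begin{corollary}\label{cor:gluing}
The groupoid $\Pi_1(X,D)$ fails to be Hausdorff exactly when $X=\PP^1$ and $\deg D=1$. If $U$ is not contractible, then for any disjoint coordinate discs at the points of $D$, the groupoid is obtained by gluing the corresponding groupoids $S_k$ to $\Pi_1(U)$ along the open embeddings $j:S_k\cap\{z\ne0\}\to\Pi_1(U)$.
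\end{corollary}

\begin{proof}
An open subset of $P$ is Hausdorff. In the excluded case $k=1$ and $U$ is simply connected, so $j(z,0)=j(z,2\pi i)$ for $z\ne0$. As $z\to0$, these arrows converge to both of the distinct points $j(0,0)$ and $j(0,2\pi i)$.

For the second assertion it suffices to show that $j$ is injective. As $U$ is not contractible, case~1 of Lemma~\ref{lem:cusp} holds, so a loop around $p$ has infinite order in $\pi_1(U)$. Two spirals with the same endpoints satisfy $w-w'=2\pi in$ and differ by the $n$th power of this loop. They are therefore homotopic in $U$ only if $n=0$.
\end{proof}

\begin{remark}
The corollary shows that the exception in Theorem~\ref{thm:embedding} is unavoidable. The proof of the theorem also gives the image explicitly: when $m=1$, its part over the coordinate disc consists of the points with $v\neq\infty$ and $|z\exp(vz^{k-1})|<e^c$.
\end{remark}

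\section{Continuation of solutions across the poles}\label{sec:solutions}

A representation of $\cA$ is a holomorphic vector bundle $\cE$ on $X$ with a connection $\nabla$ whose poles are bounded by $D$. A representation of $\Pi_1(X,D)$ is a holomorphic vector bundle $\cE$ with a holomorphic isomorphism $\Psi:s^*\cE\to t^*\cE$ such that $\Psi(gh)=\Psi(g)\Psi(h)$. If $\psi$ is a fundamental solution of $\nabla$, continued along paths, then parallel transport on $\Pi_1(U)$ is $t^*\psi\,(s^*\psi)^{-1}$.

Choose a coordinate disc at $p$ on which $\cE$ has a frame, and write $\nabla=d+B(z)z^{-k}dz$ with $B$ holomorphic. On $S_k$ we have
\begin{equation}\label{eq:cancel}
\partial_ut=e^{-(k-1)w}\,t^k .
\end{equation}
The factor $t^k$ cancels the pole. So for $z\ne0$, the transport $M(z,u)$ along $j(z,u)$ is the solution of
\begin{equation}\label{eq:ode}
\partial_uM=-e^{-(k-1)w}B(t)\,M,\qquad M(z,0)=1 .
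\end{equation}

\begin{theorem}\label{thm:transport}
The parallel transport $t^*\psi\,(s^*\psi)^{-1}$ of any representation of $\cT_X(-D)$ extends uniquely to a representation of $\Pi_1(X,D)$. This defines an equivalence between the two categories of representations.
\end{theorem}

\begin{proof}
The coefficient in~\eqref{eq:ode} is holomorphic on all of $S_k$, and each slice $z=\text{const}$ of $S_k$ is a plane or a half-plane containing $u=0$. By the existence theorem for linear equations with a holomorphic parameter, \eqref{eq:ode} has a holomorphic invertible solution $M$ on $S_k$. Its value at $z=0$ is $\exp(-uB(0))$, which is a representation of the additive group $\cA_p$. Use this to define $\Psi$ on $\cA_p$. Then $\Psi$ is multiplicative, and it is holomorphic because $\Psi\circ j=M$. It is unique because $\Pi_1(U)$ is dense.

Conversely, the restriction to $\Pi_1(U)$ of a representation $\Psi$ is the parallel transport of a unique holomorphic connection on $\cE|_U$. Write this connection as $d+B(z)z^{-k}dz$ on the punctured disc. Equation~\eqref{eq:ode} gives $B(z)=-\partial_u(\Psi\circ j)(z,0)$, so $B$ is holomorphic at $0$, and the poles are bounded by $D$. The two constructions are mutually inverse.

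Finally, over $U$ a holomorphic bundle map intertwines two connections if and only if it intertwines their transports. Each of these identities extends over $D$ by continuity.
\end{proof}

\subsection{Convergence of formal solutions}

The map $j$ identifies the functions on the formal neighbourhood of $\cA_p$ with $\cO(\CC)[[z]]$, the power series in $z$ whose coefficients are entire in $u$. Since $t$ is divisible by $z$ in this ring, it can be substituted into any formal power series.

\begin{theorem}\label{thm:resum}
Let $\nabla_i=d+B_i(z)z^{-k}dz$, for $i=1,2$, be connections of rank $r$ with $B_i$ holomorphic on a coordinate disc, and let $M_i$ be their groupoid representations on $S_k$. Suppose that $\hat\phi\in\mathrm{GL}_r(\CC[[z]])$ satisfies $\hat\phi\circ\nabla_1=\nabla_2\circ\hat\phi$. Then
\[
\hat\phi(t)\,M_1(z,u)\,\hat\phi(z)^{-1}=M_2(z,u)
\]
as matrices over $\cO(\CC)[[z]]$. In particular, the expansion of the left side about any point $(0,u_0)$ converges near that point. Its expansion about $(0,0)$ converges wherever $|z|\exp|uz^{k-1}|<1$.
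\end{theorem}

\begin{proof}
The hypothesis reads $z^k\hat\phi'=\hat\phi B_1-B_2\hat\phi$. By~\eqref{eq:cancel},
\[
\partial_u\,\hat\phi(t)=e^{-(k-1)w}\bigl(\hat\phi(t)B_1(t)-B_2(t)\hat\phi(t)\bigr).
\]
Hence both sides of the asserted identity solve~\eqref{eq:ode} with $B=B_2$. If they differed, the first nonzero coefficient $N(u)$ of their difference, as a series in $z$, would satisfy $N'=-B_2(0)N$ and $N(0)=0$, which is impossible. Convergence follows because $M_2$ is holomorphic on $S_k$, and the region in the last assertion is a union of polydiscs centred at the origin and contained in $S_k$.
\end{proof}

\begin{example}
Euler's divergent series $\hat f=\sum_{n\ge0}n!\,z^{n+1}$ solves $z^2f'=f-z$. As in~\cite[\S5.1]{GLP}, take $k=2$ and
\[
B_1=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\qquad
B_2=\begin{pmatrix}-1&z\\0&0\end{pmatrix},\qquad
\hat\phi=\begin{pmatrix}1&\hat f\\0&1\end{pmatrix}.
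\]
Put $\mu(z,u)=(1-e^{-uz})/z$. Solving the triangular system~\eqref{eq:ode} and comparing upper right entries in Theorem~\ref{thm:resum} gives
\[
\hat f(ze^{uz})-e^{\mu(z,u)}\hat f(z)=-z\int_0^ue^{\mu(z,u)-\mu(z,y)}\,dy ,
\]
and the right side is an entire function of $(z,u)$.
\end{example}

\end{document}
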